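\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\CC{{\mathbb C}}
\newcommand\DD{{\mathbb D}}
\newcommand\HH{{\mathbb H}}
\newcommand\NN{{\mathbb N}}
\newcommand\PP{{\mathbb P}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cE{{\mathcal E}}
\newcommand\cL{{\mathcal L}}
\newcommand\cN{{\mathcal N}}
\newcommand\cS{{\mathcal S}}
\newcommand\cT{{\mathcal T}}
\newcommand\sR{{\mathscr R}}
\newcommand\sV{{\mathscr V}}
\newcommand\del{\partial}
\newcommand\HA{H_A(\beta)}
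\newcommand\Hr{H_{\rho(A)}(-\kappa,\beta)}
\newcommand\FSol{\widehat{\operatorname{Sol}}}
\newcommand\hL{\widehat{\cL}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{$A$-hypergeometric series are holomorphic across all strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the series expansions of the solutions of any
$A$-hypergeometric system depend holomorphically on the parameter in a
full neighborhood of every point, including resonant and rank-jumping
ones. This holds in every direction of expansion, even where the series
diverge. Holomorphic bases exist locally on the level sets of the rank.
A single basis serves all parameters that are not rank-jumping exactly
when the $S_2$-ification of the toric ring is Cohen--Macaulay.
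\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The Bessel equation
\[
t^2F''+tF'+(t^2-\nu^2)F=0,\qquad \nu\in\CC,
\]
has the series solutions $J_{\pm\nu}(t)$ at the origin. They become
dependent when $\nu\in\ZZ$, and a solution with a logarithm replaces one
of them. This break is caused by the choice of basis. If
$R=\left[\begin{smallmatrix}0&1\\ \nu^2&0\end{smallmatrix}\right]$, then
the first row of
\[
\sum_{k=0}^\infty\frac{(-t^2/4)^k}{k!}\,
\big[(R+1)\cdots(R+k)\big]^{-1}\,t^R
\]
is a basis of solutions that is holomorphic for $|\nu|<1$. At $\nu=0$
the logarithm comes out of $t^R$. At infinity the series solutions carry
factors $e^{\pm it}$ and usually diverge, but their coefficients are
polynomials in $\nu$, and they are asymptotic to solutions that are
entire in $\nu$.

Our aim is to prove both phenomena for all the hypergeometric systems of
Gelfand, Graev, Kapranov and Zelevinsky~\cite{GKZ89}, where even the
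number of solutions can change with the parameter.

Throughout, $0\in\NN$, and $A=[a_{ij}]$ is a $d\times n$ integer matrix
whose columns $a_1,\dots,a_n$ generate $\ZZ^d$. Nothing else is assumed.
We call $A$ \emph{homogeneous} if $(1,\dots,1)$ lies in its row span,
and we write $\vol(A)$ for the normalized volume of
$\conv(0,a_1,\dots,a_n)$. Let $D$ be the Weyl algebra in
$x_1,\dots,x_n,\del_1,\dots,\del_n$.

\begin{definition}
For $\beta\in\CC^d$, the \emph{$A$-hypergeometric system} $\HA$ is the
left ideal of $D$ generated by the toric ideal
$I_A=\langle\del^u-\del^v\mid Au=Av\rangle$ and the operators
$E_i-\beta_i$, where $E_i=\sum_ja_{ij}x_j\del_j$. Its \emph{rank} is the
dimension of its space of holomorphic solutions at a generic point. The
parameter $\beta$ is \emph{rank-jumping} if the rank exceeds $\vol(A)$.
\end{definition}

Berkesch, Forsg{\aa}rd and Matusevich~\cite[Theorems~1.2
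and~1.3]{BFM18} stratify $\CC^d$ by all integer translates of the walls
of the triangulation induced by a weight vector $w$. They prove that the
series solutions in the direction $w$ are holomorphic on each stratum,
for $x$ in some open set. The strata have infinitely many components,
which are treated separately. When $A$ is not homogeneous, $w$ must be a
perturbation of $(1,\dots,1)$. We remove both the stratification and the
restriction on $w$.

We first describe the exponential factors that other weights require.
Let $\rho(A)$ be the matrix with columns $(1,0),(1,a_1),\dots,(1,a_n)$,
and let $z$ be the variable of its first column. Let $X\subseteq\PP^n$
be the toric variety of $\rho(A)$, with coordinates $\xi_0,\dots,\xi_n$,
and set
\[
L_0=z\xi_0+\sum_{j=1}^nx_j\xi_j,\qquad
L_i=\sum_{j=1}^na_{ij}x_j\xi_j\quad(1\le i\le d).
\]
The Chow form of $X$, evaluated at $L_0,\dots,L_d$, is the
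\emph{principal determinant} $P(z,x)$ of
$\rho(A)$~\cite[Chapter~10]{GKZ94}. This homogeneous polynomial vanishes
exactly when the $L_i$ have a common zero on $X$. Its leading
coefficient $\ell(x)$ in $z$ is the Chow form evaluated at
$\xi_0,L_1,\dots,L_d$. Put
\[
\Omega=\{\ell\ne0\}\subset\CC^n,\qquad
\widetilde\Omega=\{P\ne0\}\subset\CC^{n+1}.
\]
If $A$ is homogeneous, then $L_0-z\xi_0$ is a combination of
$L_1,\dots,L_d$, so $z=0$ is the only root of $P$ over $\Omega$.

Let $\DD^*=\{q\in\CC^n\mid0<|q_j|<\varepsilon\}$, with $\varepsilon$
small. A function on $\DD^*$ is called \emph{meromorphic} if it lies in
$\CC\{q\}[q_1^{-1},\dots,q_n^{-1}]$, and a \emph{unit} if it is
invertible in $\CC\{q\}$.

\begin{definition}
An \emph{adapted chart} is a local biholomorphism
$\pi\colon\DD^*\to\Omega$ with meromorphic components, such that the
roots of $zP(z,\pi(q))$ are meromorphic, and the difference of any two
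distinct roots is a unit times $q^m$ or $q^{-m}$ for some $m\in\NN^n$.
We let $\Lambda\ni0$ be a set of representatives of these roots modulo
$\CC\{q\}$.
\end{definition}

Adapted charts do not depend on $\beta$, and they exist in all
directions (Proposition~\ref{prop:charts}). In particular, every
$w\in\RR^n$ lies in a cone with integer generators $w^1,\dots,w^n$ for
which the \emph{monomial chart}
\begin{equation}\label{eqn:monomial}
x_j=q_1^{w^1_j}\cdots q_n^{w^n_j},\qquad j=1,\dots,n,
\end{equation}
is adapted. For $w$ in the interior of the cone, power series in $q$ are
series in the direction $w$.

Let $\cN=\sum_{\gamma\in\CC^n}q^\gamma\,\CC[[q]][\log q]$, and let
$\FSol_\lambda(\beta)$ be the space of formal solutions of $\HA$ in
$e^{-\lambda}\cN$. For instance, if $A=[1\ 2]$ and $w_2>2w_1$, then
$\Lambda=\{0,x_1^2/4x_2\}$, and each of the two spaces is spanned by one
series, which diverges for generic $\beta$. A \emph{sector} around
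$\theta\in\RR^n$ is a set
$\Sigma=\{0<|q_j|<\varepsilon',\ |\arg q_j-\theta_j|<\varepsilon'\}$.
Solutions on $\Sigma$ are understood to be pulled back by $\pi$.

To compare solutions for different parameters, we use initial data.
There is an integer $N$ such that a solution is determined by its
\emph{initial vector} $y$, the column of its partial derivatives of
order at most $N$ at a base point $x^0\in\Omega$. The initial vectors
form the kernel $V(\beta)$ of a matrix of polynomials in $\beta$
(Proposition~\ref{prop:initial}). For solutions on $\Sigma$ we take the
base point in $\pi(\Sigma)$. We write $q^R=q_1^{R_1}\cdots q_n^{R_n}$
for square matrices $R_j$.

\begin{theorem}\label{thm:main}
Let $A$ be arbitrary. Fix an adapted chart and $\theta\in\RR^n$. There
is a sector $\Sigma$ around $\theta$, independent of $\beta$, with the
following properties.
\begin{enumerate}
\item For every $\beta\in\CC^d$, Laplace integrals define a summation
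isomorphism from $\bigoplus_{\lambda\in\Lambda}\FSol_\lambda(\beta)$
onto the space of solutions on $\Sigma$. Write $F=\sum F_\lambda$, where
$F_\lambda$ is the sum of $\widehat F_\lambda\in\FSol_\lambda(\beta)$.
On initial vectors, the projections $F\mapsto F_\lambda$ are given by
matrices $\Pi_\lambda(\beta)$ that are entire in $\beta$.
\item Let $\lambda\in\Lambda$. Every point of $\CC^d$ has an open
neighborhood $W\subset\CC^d$, with row vectors $c_u(\beta)$ and matrices
$R_1(\beta),\dots,R_n(\beta)$ holomorphic on $W$, such that
\begin{equation}\label{eqn:series}
\widehat F_\lambda=e^{-\lambda}\sum_{u\in\NN^n}
q^u\,c_u(\beta)\,q^{R(\beta)}\,y
\end{equation}
for all $\beta\in W$ and every solution $F$ of $\HA$, with initial
vector $y$. The $R_j(\beta)$ preserve $V(\beta)$ and commute on it.
\item If $\Lambda=\{0\}$, then~\eqref{eqn:series} converges to $F$,
locally uniformly in $(q,\beta,y)$. Otherwise there are
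$m\in\NN^n\smallsetminus\{0\}$ and constants $C,K$ such that, for all
$k\in\NN$, $q\in\Sigma$ and $\beta\in W$, the subseries
$\widehat F_{\lambda,k}$ over $u\notin km+\NN^n$ converges, and
\[
|F_\lambda-\widehat F_{\lambda,k}|\le
C^{k+1}k!\,|q^m|^k\,|q_1\cdots q_n|^{-K}\,|e^{-\lambda}|\,\|y\|.
\]
\end{enumerate}
\end{theorem}

Thus one holomorphic formula gives the expansions of all solutions near
any parameter, including the extra solutions at a rank jump. A
stratification is needed only to choose bases. The rank is constant
wherever one basis is valid, so the following stratification is the
coarsest possible.

\begin{corollary}\label{cor:strata}
The sets $\sR_r=\{\beta\mid\rank\HA=r\}$ form a finite partition of
$\CC^d$ into locally closed algebraic sets. Locally on each $\sR_r$
there is a basis of solutions, holomorphic in $(x,\beta)$, each member
of which is the sum of one series~\eqref{eqn:series} with $y$
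holomorphic in $\beta$. The function $\dim\FSol_\lambda(\beta)$ is upper
semicontinuous on $\CC^d$ and locally constant on each $\sR_r$.
\end{corollary}

In the directions treated in~\cite{BFM18} the series converge, and we
obtain an explicit domain.

\begin{theorem}\label{thm:domain}
Consider an adapted monomial chart. If $A$ is homogeneous, or if the
cone of the chart contains $(1,\dots,1)$, then $\Lambda=\{0\}$.

Whenever $\Lambda=\{0\}$, the series~\eqref{eqn:series} converges on
$\pi^{-1}(U)$, locally uniformly in $(q,\beta,y)$. Here $U$ is the
component containing $\pi(\DD^*)$ of the set of $x\in(\CC^*)^n$ for
which $(\log|x_1|,\dots,\log|x_n|)$ lies outside the amoeba of $\ell$.
\end{theorem}

It is natural to ask whether the word ``locally'' can be deleted from
Corollary~\ref{cor:strata}. It cannot, and on the open stratum we
determine the obstruction. Recall that the \emph{$S_2$-ification} of an
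affine domain $S$ consists of the elements of its normalization that lie
in $S$ outside a set of codimension at least two.

\begin{theorem}\label{thm:global}
For any $A$, with a chart and sector as in Theorem~\ref{thm:main}, the
following are equivalent.
\begin{enumerate}
\item There is a basis of solutions that is holomorphic on all of
$\sR_{\vol(A)}$.
\item There are $\vol(A)$ solutions, entire in $\beta$ and each the sum
of a series with a single exponential factor, that form a basis whenever
$\beta$ is not rank-jumping.
\item The $S_2$-ification of $\CC[\NN A]$ is Cohen--Macaulay.
\end{enumerate}
\end{theorem}

Condition (3) always holds for $d\le2$. It fails in
Example~\ref{ex:noBasis}, where $d=3$. We do not give a corresponding
criterion for the smaller strata.

\subsection{Relation to earlier work}
For projective toric curves, the deformation of solutions along finitely
many special lines is described in~\cite{BFM16}. The coherence of the
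hypergeometric family over the parameter space, which underlies
Proposition~\ref{prop:initial}, is due to Matusevich, Miller and
Walther~\cite{MMW}. The rank is computed combinatorially in~\cite{Ber}.
Tan~\cite{Tan} proves upper semicontinuity of characteristic
multiplicities and of the dimensions of Gevrey solution spaces. For
homogeneous $A$ and fixed $\beta$, logarithmic series are constructed by
Okuyama and Saito~\cite{OS}. The link between convergence and amoebas
appears in~\cite{PST}.

The use of $\rho(A)$ for confluent systems comes
from~\cite{OT,DMM,Ber}. Castro-Jim\'enez, Fern\'andez-Fern\'andez, Koike
and Takayama~\cite{CFKT} sum certain divergent series, for very generic
$\beta$, by recognizing the Borel transform as a regular hypergeometric
function, and we use their idea. Other results on asymptotic expansions
and exponential factors at a fixed parameter are in~\cite{ET,CFG,IT}.
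The splitting of a Laplace contour used below is classical for ordinary
equations~\cite{BJL}. For ordinary equations of fixed order with
parameters see~\cite{Sch}, and for asymptotics in a monomial
see~\cite{CMS}. The contribution of this article is the dependence of
the series on $\beta$, through resonances and rank jumps.

\subsection*{Outline}
Section~\ref{sec:initial} studies solutions through their initial
vectors. Section~\ref{sec:laplace} compares $A$ with $\rho(A)$
holomorphically in the parameter. Section~\ref{sec:formal} constructs
adapted charts and bounds the number of formal solutions.
Section~\ref{sec:main} proves Theorem~\ref{thm:main},
Corollary~\ref{cor:strata} and Theorem~\ref{thm:domain}.
Section~\ref{sec:global} proves Theorem~\ref{thm:global}.

\section{Solutions are holomorphic in their initial data}
\label{sec:initial}

In this section we parametrize all solutions by one algebraic set, and
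we bound their growth uniformly in the parameter.

First we check that $\Omega$ is nonempty. The set $X\cap\{\xi_0=0\}$ is
the union of the torus orbits indexed by the faces of
$\conv(0,a_1,\dots,a_n)$ that miss the origin. At a point of such an
orbit of dimension $k$, the equations $L_1=\dots=L_d=0$ impose $k+1$
independent linear conditions on $x$. Hence for generic $x$ they have no
solution on these orbits. Note also that $\Omega$ is stable under
scaling, and that the set $\Omega$ attached to the matrix $\rho(A)$ is
$\widetilde\Omega$.

\begin{lemma}\label{lem:system}
There is an integer $N$ with the following property. Each point of
$\Omega$ lies in a ball carrying holomorphic matrices $\Theta_j(x)$ and
$B_j(x,\beta)$, the latter affine linear in $\beta$, such that
\begin{equation}\label{eqn:system}
(\del_jY)(z,\tau x)=\tau^{-1}B_j(x,\beta)\,Y(z,\tau x)
+\Theta_j(x)\,(\del_zY)(z,\tau x)
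\end{equation}
for $1\le j\le n$ and $\tau\ne0$. Here $Y$ is the column of all partial
derivatives of order $N$ of any function $G(z,x)$ annihilated by
$I_{\rho(A)}$ and by $E_1-\beta_1,\dots,E_d-\beta_d$.
\end{lemma}

\begin{proof}
The set of $x$ for which $I_{\rho(A)}+\langle\xi_0,L_1,\dots,L_d\rangle$
contains all forms of degree $k$ is Zariski open and increases with $k$.
By the Nullstellensatz these sets exhaust $\Omega$, so one of them, say
for $k=N+1$, equals $\Omega$. By Cramer's rule, near any point of
$\Omega$ each monomial of degree $N+1$ satisfies
\[
\xi^u\equiv\sum_{|v|=N}\Big(p_{uv}(x)\,\xi_0
+\sum_{i=1}^dp_{uvi}(x)\,L_i\Big)\xi^v\pmod{I_{\rho(A)}}
\]
with holomorphic coefficients. Apply the linear functional
$\xi^v\mapsto(\del^vG)(z,\tau x)$. It kills $I_{\rho(A)}$, and by the
Euler equations it sends $L_i\xi^v$ to
$\tau^{-1}(\beta_i-\sum_{j\ge1}a_{ij}v_j)(\del^vG)(z,\tau x)$.
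\end{proof}

Put $B=\sum x_jB_j$ and $\Theta=\sum x_j\Theta_j$. Let $F$ solve $\HA$,
and let $JF$ be the column of its derivatives of order at most $N$.
Since $I_{\rho(A)}$ is the homogenization of $I_A$, the lemma applies to
$G=e^zF$ and gives
\begin{equation}\label{eqn:birkhoff}
\del_jJF=(B_j+\Theta_j)\,JF,\qquad
\frac{d}{d\tau}\big[JF(\tau x)\big]
=\Big(\frac B\tau+\Theta\Big)JF(\tau x).
\end{equation}
If instead $G$ solves $\Hr$, then $Y$ is homogeneous of degree
$-\kappa-N$, so
\begin{equation}\label{eqn:okubo}
(z+\Theta)\,\del_zY=-(\kappa+N+B)\,Y.
\end{equation}

\begin{proposition}\label{prop:initial}
Let $x^0\in\Omega$. Every formal power series solution of $\HA$ at $x^0$
converges. There is a polynomial matrix $Q(\beta)$ such that
$F\mapsto JF(x^0)$ identifies the solutions at $x^0$ with
$V(\beta)=\ker Q(\beta)$. Solutions continue analytically along every
path in $\Omega$. Near the end of a given path,
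$JF(x)=\Phi(x;\beta)JF(x^0)$ for an invertible holomorphic matrix $\Phi$
that is entire in $\beta$.
\end{proposition}

\begin{proof}
Work in a ball from Lemma~\ref{lem:system}. Restrict the first system
in~\eqref{eqn:birkhoff} to the segment from a point $p$ to $x$, and let
$\Phi_p(x;\beta)$ be the fundamental matrix of this ordinary system. It
is invertible, holomorphic on the ball and entire in $\beta$. Its Taylor
coefficients at $p$ are polynomials in $\beta$, by Picard iteration. The
radial equation determines the Taylor series of $JF$ from $JF(p)$.
Therefore $JF=\Phi_p\,JF(p)$ for every formal solution at $p$, and that
solution extends to the ball. Covering a path by such balls gives the
last assertions.

Let $F_y$ be the entry of $\Phi_{x^0}\,y$ in the position of the
derivative of order zero. Then $y$ is an initial vector if and only if
$JF_y(x^0)=y$ and the generators of $\HA$ kill $F_y$. Taking Taylor
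coefficients, we get linear equations in $y$ over $\CC[\beta]$. Finitely
many suffice, since $\CC[\beta]$ is Noetherian.
\end{proof}

In particular $\dim V(\beta)=\rank\HA$. Give
$\sV=\{(\beta,y)\mid Q(\beta)y=0\}$ its reduced structure. A family of
linear maps on the spaces $V(\beta)$, $\beta\in W$, is called
\emph{holomorphic} if it is holomorphic on the part of $\sV$ over $W$.
On a reduced complex space, locally uniform limits of holomorphic
functions are holomorphic~\cite[Chapter~V]{GR}. Hence this property
passes to locally uniformly convergent integrals.

\begin{lemma}\label{lem:matrix}
If $W$ is a ball or all of $\CC^d$, then a holomorphic family of linear
maps $V(\beta)\to\CC^k$ is given by a matrix that is holomorphic on $W$.
\end{lemma}

\begin{proof}
By Cartan's extension theorem the family extends to a map $f(\beta,y)$
that is holomorphic for $\beta\in W$ and all vectors $y$. For
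$y\in V(\beta)$ we have $f(\beta,ty)=tf(\beta,y)$. So the Jacobian
matrix of $f$ in $y$ at $(\beta,0)$ has the required property.
\end{proof}

We use the following construction repeatedly. Consider a Reinhardt
domain in $(\CC^*)^k$, with coordinates $t$ and convex logarithmic
image, possibly multiplied by a polydisc. Suppose it is mapped
holomorphically to $\Omega$, and fix a branch of the solutions on it. By
Proposition~\ref{prop:initial}, continuation around $t_j=0$ acts on
$V(\beta)$ through an invertible entire matrix $T_j(\beta)$. Choose a
logarithm near the spectrum of $T_j(\beta^0)$. For $\beta$ near
$\beta^0$, define $R_j=(2\pi i)^{-1}\log T_j$ by the holomorphic
functional calculus. Each $R_j(\beta)$ is a polynomial in $T_j(\beta)$,
so the $R_j$ preserve $V(\beta)$ and commute on it. The solution with
initial vector $y$ can then be written as
\begin{equation}\label{eqn:untwist}
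g(t;\beta)\,t^{R(\beta)}\,y ,
\end{equation}
where $g(t;\beta)$ is a holomorphic family of linear forms on $V(\beta)$
that is single valued in $t$. Norms of such forms are always taken on
$V(\beta)$.

All of this applies to $\rho(A)$. We write $\widetilde V(\kappa,\beta)$
for the space of initial vectors of $\Hr$.

\begin{lemma}\label{lem:growth}
Let $Z$ be a simply connected set and $h\colon Z\to\widetilde\Omega$ a
continuous map, both globally subanalytic. Fix a branch of the solutions
along $h$, and a compact set of parameters $(\kappa,\beta)$. There are
constants $C,K$ such that, for these parameters, the solution $G$ of
$\Hr$ with initial vector $y$ satisfies
\[
|G|\le C\big(1+|z|+\|x\|+|P(z,x)|^{-1}\big)^K\|y\|\qquad\text{along }h.
\]
\end{lemma}

\begin{proof}
It suffices to work near one parameter. Compactify $\widetilde\Omega$ by
a normal crossing divisor, and use~\eqref{eqn:untwist} in a coordinate
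polydisc where the divisor is $t_1\cdots t_k=0$. For a homogeneous
matrix the hypergeometric system is regular holonomic at every parameter
(\cite{Hot}, \cite[Theorem~2.4.9]{SST}), so its solutions have moderate
growth along the divisor~\cite[Chapter~II]{Del}. Hence $g\,y$ has at
most a pole there, for each fixed $(\kappa,\beta,y)$.

The triples for which the pole order is at most $K$ form an analytic
set, defined by the vanishing of Laurent coefficients. These countably
many sets cover each irreducible component of the space of triples, so
by Baire's theorem one of them contains that component. A compact set
meets finitely many components. Thus one $K$ works for all nearby
parameters and all $\|y\|\le1$. The maximum principle now bounds
$(t_1\cdots t_k)^Kg$ uniformly on a smaller polydisc. After increasing
$K$, each fixed branch satisfies $|G|\le C|t_1\cdots t_k|^{-K}\|y\|$ on
sectors of that polydisc. The function $1+|z|+\|x\|+|P|^{-1}$ tends to
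infinity at the divisor, so {\L}ojasiewicz's inequality turns this into
a bound of the stated form.

Using algebraic local coordinates, cover $\widetilde\Omega$ by finitely
many simply connected semialgebraic sectors of this kind. Their
preimages under $h$ are globally subanalytic, and so have finitely many
connected components~\cite{DM}. On each component a single branch
occurs, and it does not depend on the parameter.
\end{proof}

\section{Homogenization is holomorphic in the parameters}
\label{sec:laplace}

In this section we identify the solutions of $\HA$ with those of $\Hr$.
For fixed $\beta$ and generic $\kappa$, equality of the ranks is stated
in~\cite[Theorem~6.1]{BFM18}. We need an isomorphism that is valid on
open sets of parameters.

Let $\widetilde D$ be the Weyl algebra in $(z,x)$. By a \emph{transform}
we mean a $D$-linear map $\cT$ from a $\widetilde D$-module to a
$D$-module such that $\cT\del_z=\cT$.

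\begin{lemma}\label{lem:transform}
If $\Hr$ kills $G$ and $\cT$ is a transform, then $\HA$ kills $\cT G$.
If moreover $\cT G=0$, then $\cT(z^kG)=0$ for all $k\in\NN$.
\end{lemma}

\begin{proof}
Setting $\del_z=1$ maps $I_{\rho(A)}$ onto $I_A$, which gives the first
claim. The equation $(z\del_z+\sum x_j\del_j+\kappa)G=0$ gives
\[
\cT(z^{k+1}G)=\cT\big(\del_z(z^{k+1}G)\big)
=\Big(k+1-\kappa-\sum x_j\del_j\Big)\cT(z^kG).\qedhere
\]
\end{proof}

For $b>0$ and $|\eta|<\pi/2$, let $\Gamma(b,\eta)$ be the Hankel contour
that comes from infinity along $\arg\zeta=\eta$, follows $|\zeta|=b$
counterclockwise, and returns along $\arg\zeta=\eta+2\pi$. Let $\cE_b$
be the space of holomorphic functions on the universal cover of
$\{|\zeta|>b/2\}$ that grow at most polynomially as $\zeta\to\infty$
with bounded argument.

\begin{lemma}\label{lem:hankel}
If $h\in\cE_b$ and $\int_{\Gamma(b,\eta)}e^{-\zeta}\zeta^kh\,d\zeta=0$
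for all $k\in\NN$, then $h$ is a polynomial.
\end{lemma}

\begin{proof}
Rotate the rays so that $\eta=0$. The function
$\int e^{-\tau\zeta}h\,d\zeta$ is holomorphic for $\re\tau>0$ and
vanishes to infinite order at $\tau=1$, so it is zero. Integration by
parts gives the same conclusion for every derivative $h^{(k)}$. By
Cauchy's estimates, $h^{(k)}=O(|\zeta|^{-2})$ on $0\le\arg\zeta\le2\pi$
for large $k$. We may then open the contour to the line $\re\zeta=-b$.
Thus the integral of $e^{-\tau\zeta}h^{(k)}$ over this line vanishes for
$\tau>0$. It also vanishes for $\tau\le0$, as we see by closing the line
to the left. By Fourier uniqueness, $h^{(k)}=0$.
\end{proof}

Fix $x^0\in\Omega$. Take $b$ so large that the roots of $P$ lie in
$|z|<b/2$ for $x$ near $x^0$, and use $(-b,x^0)$ as the base point in
$\widetilde\Omega$.

\begin{theorem}\label{thm:laplace}
There is $c>0$ such that, for $\re\kappa>c(1+\|\beta\|)$, the formula
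\[
\cL G=\int_{\Gamma(b,0)}e^{-z}G(z,x)\,dz
\]
defines an isomorphism $\widetilde V(\kappa,\beta)\to V(\beta)$.
Locally, $\cL$ and its inverse are given by matrices holomorphic in
$(\kappa,\beta)$.
\end{theorem}

\begin{proof}
Choose $c$ with $\|B(x,\beta)\|\le c(1+\|\beta\|)$ for $x$ near $x^0$.
By~\eqref{eqn:okubo},
\[
\del_z(z^{\kappa+N}Y)=\big(-B/z+O(|z|^{-2})\big)\,z^{\kappa+N}Y.
\]
Gronwall's inequality gives $Y=O(|z|^{\|B\|-\re\kappa-N})$ for bounded
$\arg z$. A derivative $G'$ of $G$ of order $k$ satisfies
$G'=-(\kappa+k)^{-1}(z\del_z+\sum x_j\del_j)G'$. Descending from order
$N$, we get
\begin{equation}\label{eqn:decay}
G=O\big(|z|^{\|B\|-\re\kappa}\big),
\end{equation}
locally uniformly in $x$, the parameters and the initial vector. So
$\cL$ is a holomorphic family of linear maps. It is a transform on
$\widetilde DG$, by integration by parts, and therefore $\cL G$ solves
$\HA$. If $\cL G=0$, then Lemmas~\ref{lem:transform}
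and~\ref{lem:hankel} show that $G$ is a polynomial in $z$. It tends to
zero by~\eqref{eqn:decay}, so $G=0$.

Conversely, let $F$ solve $\HA$. By~\eqref{eqn:birkhoff}, $JF(\tau x)$
is $O(\tau^{-\|B\|})$ as $\tau\to0^+$ and grows at most exponentially as
$\tau\to+\infty$. Hence
\[
\int_0^\infty e^{\tau z}F(\tau x)\,\tau^{\kappa-1}\,d\tau
\]
converges locally uniformly for $\re z\ll0$ and $x$ near $x^0$. The
integrand is killed by $I_{\rho(A)}$ and the $E_i-\beta_i$, and the
integral is homogeneous of degree $-\kappa$. It thus solves $\Hr$, and
it determines $F$. So $\dim V(\beta)\le\dim\widetilde V(\kappa,\beta)$,
and $\cL$ is bijective.

By Lemma~\ref{lem:matrix}, $\cL$ is locally given by a holomorphic
matrix $L$. Let $\widetilde Q$ be the matrix with kernel $\widetilde V$.
The matrix
$\left[\begin{smallmatrix}\widetilde Q\\L\end{smallmatrix}\right]$ is
injective, so it has a local holomorphic left inverse. The second block
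of that left inverse represents $\cL^{-1}$.
\end{proof}

\section{Adapted charts and formal solutions}\label{sec:formal}

In this section we construct adapted charts and bound the number of
formal solutions. A meromorphic function without zeros on $\DD^*$ is a
monomial times a unit. This applies to $\ell\circ\pi$ and to the
Jacobian of an adapted chart. In particular, the $\del_j$ become vector
fields with meromorphic coefficients, and $D$ acts on $e^{-\lambda}\cN$.

\begin{proposition}\label{prop:charts}
\begin{enumerate}
\item There is a complete rational simplicial fan in $\RR^n$, depending
only on $A$, with the following property. Every full dimensional
rational simplicial cone contained in one of its cones has integer
generators for which~\eqref{eqn:monomial} is adapted.
\item There is a smooth projective variety, with a dominant generically
finite rational map to $\CC^n$, each point of which is the origin of an
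adapted chart.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose a nonzero polynomial $f(x)$, divisible by $\ell$, such that
the distinct roots of $zP$ form an unramified covering of $\{f\ne0\}$.
Take a simplicial refinement of the inner normal fan of the Newton
polytope of $f$. In the monomial chart of a maximal cone, $f$ is a
monomial times a unit. After we replace the generators by multiples, the
covering is trivial over $\DD^*$. The roots are then single valued, and
they are bounded by a Laurent monomial because the coefficients of
$P/\ell$ are. So they are meromorphic. Their differences have no zeros,
and hence are units times monomials $x^u$ with $u\in\QQ^n$.

Finitely many $u$ occur in all. Subdivide the fan by the hyperplanes
$u^\perp$ with $u\ne0$, and refine it to a simplicial fan. Given a cone
as in the statement, choose its generators in the semigroup spanned by
the generators of an original cone containing it. The old coordinates
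are then nonconstant monomials in the new ones, with nonnegative
exponents, so units remain units. Each $u$ has constant sign on the
cone, so the chart is adapted.

(2) By resolution of singularities, the splitting field of $P$ over
$\CC(x)$ has a smooth projective model with two properties. The nonzero
differences of the roots of $zP$ are morphisms to $\PP^1$. Their zeros
and poles, together with those of $\ell$, of the $x_j$ and of
$dx_1\wedge\dots\wedge dx_n$, lie in a normal crossing divisor. Local
coordinates in which this divisor lies in $q_1\cdots q_n=0$ give an
adapted chart.
\end{proof}

\begin{lemma}\label{lem:count}
In an adapted chart,
$\sum_{\lambda\in\Lambda}\dim\FSol_\lambda(\beta)\le\rank\HA$.
\end{lemma}

\begin{proof}
Order $\CC^n=\RR^{2n}$ lexicographically. Let $\HH\supset\cN$ be the
field of Hahn series $\sum h_\gamma q^\gamma$ with well-ordered support
and coefficients in $\CC(\log q_1,\dots,\log q_n)$. The derivations
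$\vartheta_j=q_j\,\del/\del q_j$ act termwise and do not lower the
valuation. Their common kernel is $\CC$, because a rational function of
$\log q$ can be a nonzero multiple of $q^{-\gamma}$ only if $\gamma=0$.

The rank $r$ equals the dimension of $\CC(x)\otimes_{\CC[x]}D/\HA$ over
$\CC(x)$~\cite[Theorem~1.4.19]{SST}. Apply a basis of this space,
containing $1$, to a formal solution. The result is a vector
$e^{-\lambda}Y$ with $Y\in\HH^r$, which satisfies a fixed system
$(\vartheta_j-M_j)(e^{-\lambda}Y)=0$ with matrices $M_j$ over $\HH$.

Let $e^{-\lambda_i}Y_i$ come from bases of all the spaces
$\FSol_\lambda(\beta)$. We claim that the $Y_i$ are independent over
$\HH$. If not, take a shortest relation $\sum h_iY_i=0$, with all
$h_i\ne0$ and $h_1=1$. Applying
$\vartheta_j-M_j-\vartheta_j(\lambda_1)$ gives a shorter relation, so
\[
\vartheta_jh_i=h_i\,\vartheta_j(\lambda_1-\lambda_i)
\qquad\text{for all }i,j.
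\]
If $\lambda_i\ne\lambda_1$, their difference is a unit times $q^{-m}$
with $m\ne0$. Then some $\vartheta_j(\lambda_1-\lambda_i)$ has negative
valuation, which is impossible. So the $\lambda_i$ in the relation are
equal and the $h_i$ are constants, a contradiction.
\end{proof}

\section{Series solutions are holomorphic in all parameters}
\label{sec:main}

In this section we split the contour of $\cL$ into one piece for each
$\lambda\in\Lambda$ and expand each piece. Fix an adapted chart and
$\theta\in\RR^n$. We begin with choices that do not involve $\beta$.

Suppose $\Lambda\ne\{0\}$ and let $\lambda\in\Lambda$. Each root
$\lambda'$ outside the class of $\lambda$ differs from $\lambda$ by a
unit times $q^{-m'}$, with $m'\in\NN^n\smallsetminus\{0\}$. These
vectors $m'$ are totally ordered coordinatewise. Otherwise the
difference of two such roots would have two minimal exponents, whereas
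it is a monomial times a unit. Let $m=m(\lambda)$ be the least of them.

Choose $b\ge2$, $\sigma>0$ and $\varepsilon<1$ so that the following
hold on $\DD^*$ for every $\lambda\in\Lambda$. The roots in the class of
$\lambda$ are within $b/4$ of $\lambda$. All other roots are at distance
at least $2\sigma|q^{-m}|$ from $\lambda$, and $\sigma|q^{-m}|\ge4b$. We
also take $\varepsilon$ so small that all the power series involved
converge, and all the units are nonzero, near the closed polydisc. If
$\Lambda=\{0\}$, we read $\sigma|q^{-m}|$ as $\infty$.

The differences of distinct elements of $\Lambda$ tend to infinity as
$q\to0$, and they have limiting arguments in the direction $\theta$.
Choose $|\eta|<\pi/2$ different from these arguments modulo $\pi$, and
put $\Gamma=\Gamma(b,\eta)$. Choose a sector $\Sigma$ around $\theta$,
of radius at most $\varepsilon/2$, on which the lines
$\lambda+e^{i\eta}\RR$ are at mutual distance greater than $4b$. Fix
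$q^0\in\Sigma$ and put $x^0=\pi(q^0)$.

Now fix $\beta^0\in\CC^d$ and an integer $\kappa>c(1+\|\beta^0\|)$. Let
$W$ be a small ball around $\beta^0$. Below, $G$ is a solution of $\Hr$
with $\beta\in W$ and initial vector $\tilde y$. The constants $C,K$ may
change from line to line, but they do not depend on $\beta$ or
$\tilde y$.

At $q^0$, remove from the $z$-plane the closed discs of radius $b$ and
the rays of direction $\eta$ based at the points of $\Lambda$. What
remains is simply connected and contains no root of $P$, so $G$
continues to it from large negative $z$. This fixes a branch of $G$ on
each contour $\lambda+\Gamma$, which we continue over $\Sigma$. Define
\[
\cL_\lambda G=e^{-\lambda}\int_\Gamma
e^{-\zeta}\,G(\lambda+\zeta,\pi(q))\,d\zeta .
\]
On $\Gamma\times\Sigma$ the point $z=\lambda+\zeta$ stays at distance at
least $b/4$ from the roots, and $\ell\circ\pi$ is a monomial times a
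unit. Hence Lemma~\ref{lem:growth}, with $\Gamma$ regarded as a
parametrized line, gives
\begin{equation}\label{eqn:moderate}
|G|\le C\,|\zeta|^K\,|q_1\cdots q_n|^{-K}\,\|\tilde y\| .
\end{equation}
So $\cL_\lambda$ is a holomorphic family of linear maps. It is a
transform, by the chain rule and integration by parts. Next, enlarge the
circle in the contour of $\cL$, and turn its two rays to either side of
the direction $\eta$, so that the contour encloses all the removed discs
and rays. Cauchy's theorem and~\eqref{eqn:decay} give
\begin{equation}\label{eqn:split}
\cL G=\sum_{\lambda\in\Lambda}\cL_\lambda G
\end{equation}
near $q^0$, and hence on $\Sigma$.

To expand $\cL_\lambda G$, apply~\eqref{eqn:untwist} on the Reinhardt
domain
\[
\big\{(\zeta,q)\mid q\in\DD^*,\ b/2<|\zeta|<\sigma|q^{-m}|\big\}.
\]
This gives matrices $R_0,R_1,\dots,R_n$, holomorphic on $W$, with
\begin{equation}\label{eqn:annulus}
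G(\lambda+\zeta,\pi(q))=g(\zeta,q;\beta)\,\zeta^{R_0}q^{R}\,\tilde y .
\end{equation}
On this domain too, the distance to the roots is at least $b/4$. So
Lemma~\ref{lem:growth}, applied in polar coordinates with bounded
arguments, gives~\eqref{eqn:moderate} there. Hence $\|g\|$ satisfies a
bound of the same form, with $K$ an integer. Replacing $R_0$ by $R_0+K$
and the other $R_j$ by $R_j-K$, we may assume that $\|g\|\le C$. Write
$g=\sum_{i\in\ZZ}g_i(q;\beta)\zeta^i$. Cauchy's estimates give
\begin{equation}\label{eqn:cauchy}
\|g_i\|\le C\,(2/b)^{i}\quad(i\le0),\qquad
\|g_i\|\le C\,(|q^m|/\sigma)^i\quad(i\ge0).
\end{equation}
Thus each $g_i$ extends holomorphically to the full polydisc. For $i>0$
it is divisible by $q^{im}$, and it vanishes if $\Lambda=\{0\}$.
Consequently
\[
g=\sum_{u\in\NN^n}q^u\,g^{(u)}(\zeta;\beta),
\]
where $g^{(u)}$ is holomorphic for $|\zeta|>b/2$ and has a pole of order
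at most $|u|$ at infinity. Set
\begin{equation}\label{eqn:formal}
c_u(\beta)=\int_\Gamma e^{-\zeta}g^{(u)}(\zeta;\beta)\,
\zeta^{R_0}\,d\zeta,\qquad
\hL_\lambda G=e^{-\lambda}\sum_{u\in\NN^n}q^uc_u(\beta)\,q^R\,\tilde y .
\end{equation}
The integrals converge uniformly by~\eqref{eqn:cauchy}, so the $c_u$ are
holomorphic families of linear forms.

\begin{proposition}\label{prop:kernel}
The series $\hL_\lambda G$ belongs to $\FSol_\lambda(\beta)$. If it is
zero, then $\cL_\lambda G=0$.
\end{proposition}

\begin{proof}
Fix $\beta$. The vector $q^R\tilde y$ is a finite combination of
functions $q^\gamma(\log q)^\delta$ with coefficients in
$\widetilde V(\kappa,\beta)$. So~\eqref{eqn:annulus} expands $G$ as a
series of the type allowed in $\cN$, but with coefficients in $\cE_b$.
Such series form a $\widetilde D$-module, on which $z$ acts as
$\lambda+\zeta$, $\del_z$ as $\del_\zeta$, and $\del_j$ as
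$\del_j-\del_j(\lambda)\del_\zeta$. The series of $G$ converges
absolutely and uniformly for $b\le|\zeta|\le2b$ with bounded argument.
Convergent expansions of this type are unique, so the series is killed
by $\Hr$.

The map $\hL_\lambda$ applies $h\mapsto\int_\Gamma e^{-\zeta}h\,d\zeta$
to each coefficient and multiplies the result by $e^{-\lambda}$. This
functional takes the same value on $h$ and $h'$, so $\hL_\lambda$ is a
transform. The first claim follows from Lemma~\ref{lem:transform}.

Suppose $\hL_\lambda G=0$. The same lemma gives $\hL_\lambda(z^kG)=0$
for all $k$. Since $\hL_\lambda$ commutes with multiplication by
$\lambda$, also $\hL_\lambda(\zeta^kG)=0$ for all $k$. By
Lemma~\ref{lem:hankel}, every coefficient of the series of $G$ is a
polynomial in $\zeta$. For fixed $q$, the maximum principle shows that
the series converges on $|\zeta|\le2b$, so $G$ is holomorphic inside
that circle. Then the two rays of $\Gamma$ cancel, and its circle
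contributes zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Consider the map
\[
\hL=(\hL_\lambda)_{\lambda\in\Lambda}\colon
\widetilde V(\kappa,\beta)\longrightarrow
\bigoplus_{\lambda\in\Lambda}\FSol_\lambda(\beta).
\]
It is injective by Proposition~\ref{prop:kernel},
equation~\eqref{eqn:split} and Theorem~\ref{thm:laplace}. Its source has
dimension $\rank\HA$, so it is bijective by Lemma~\ref{lem:count}.
Define summation as $\cL\circ\hL^{-1}$.

Let $F=\cL G$. Let $G'$ be the solution for which $\hL G'$ has
$\lambda$-component $\hL_\lambda G$ and all other components zero. By
Proposition~\ref{prop:kernel}, $\cL G'=\cL_\lambda G'=\cL_\lambda G$.
Therefore
\[
\widehat F_\lambda=\hL_\lambda\cL^{-1}F,\qquad
F_\lambda=\cL_\lambda\cL^{-1}F.
\]
Passing from $G$ to $\del_zG$ raises $\kappa$ by one and changes none of
the transforms. So these maps do not depend on the large integer
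$\kappa$. The projection $F\mapsto F_\lambda$ is thus holomorphic on all
of $\sV$, and Lemma~\ref{lem:matrix} provides $\Pi_\lambda$.

(2) By Lemma~\ref{lem:matrix}, the $c_u$ in~\eqref{eqn:formal} are given
by holomorphic row vectors on $W$. Let $L$ and $L'$ be holomorphic
matrices for $\cL$ and $\cL^{-1}$. Replacing $c_u$ by $c_uL'$ and $R_j$
by $LR_jL'$ turns~\eqref{eqn:formal} into~\eqref{eqn:series}.

(3) We return to the notation of~\eqref{eqn:formal}. If
$\Lambda=\{0\}$, then $g$ is bounded for all $|\zeta|>b/2$ and all $q$
in the polydisc. We may integrate its Taylor series in $q$ term by term,
which proves the claim.

Otherwise, put $g_{<k}=\sum_{i<k}g_i\zeta^i$ and
$t=|\zeta q^m|/\sigma$. Extend $g$ to all of $\Gamma\times\Sigma$
by~\eqref{eqn:annulus}. Where $t\le1/2$, the bounds~\eqref{eqn:cauchy}
give $\|g-g_{<k}\|\le2Ct^k$. Where $t\ge1/2$, they give
$\|g_{<k}\|\le3C(2t)^k$, while $\|g\|$ is bounded
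using~\eqref{eqn:moderate}. In both cases
\[
\|g-g_{<k}\|\le C\,|\zeta|^K\,|q_1\cdots q_n|^{-K}\,(2t)^k .
\]
Let $\phi_k=\int_\Gamma e^{-\zeta}g_{<k}\,\zeta^{R_0}d\zeta$. The
matrices $\zeta^{R_0}$ and $q^R$ have polynomial growth, and
$\int_\Gamma|e^{-\zeta}||\zeta|^{k+K}|d\zeta|\le C^{k+1}k!$. Hence
\[
\big|e^{\lambda}\cL_\lambda G-\phi_k\,q^R\tilde y\big|\le
C^{k+1}k!\,|q^m|^k\,|q_1\cdots q_n|^{-K}\,\|\tilde y\| .
\]
On the polydisc of radius $\varepsilon$, the form $\phi_k$ is
holomorphic and bounded by $C^{k+1}k!$. Its Taylor coefficient at
$u\notin km+\NN^n$ is $c_u$, so the subseries over these $u$ converges.
By Cauchy's estimates, the remaining terms of $\phi_k$ have sum at most
$2^nC^{k+1}k!\,\varepsilon^{-k|m|}|q^m|^k$ on the polydisc of radius
$\varepsilon/2$. This gives the stated bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strata}]
The $\sR_r$ are the loci where the polynomial matrix $Q$ has constant
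rank. Over each of them the spaces $V(\beta)$ form a vector bundle. The
$\Pi_\lambda$ are holomorphic idempotents of this bundle with sum $1$,
so their images are subbundles that decompose it. Local frames of these
subbundles give the required basis. Finally, $\dim\FSol_\lambda(\beta)$
is the dimension of $\ker Q(\beta)\cap\ker(1-\Pi_\lambda(\beta))$, which
is upper semicontinuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domain}]
For homogeneous $A$ the only root is $0$. In general, a nonzero root is
a unit times $x^u$, and $u$ has constant sign on the cone of the chart.
The roots are homogeneous of degree one, so $u_1+\dots+u_n=1$. If the
cone contains $(1,\dots,1)$, then $u$ is nonnegative on it, and the root
lies in $\CC\{q\}$. Hence $\Lambda=\{0\}$.

Components of the complement of an amoeba are
convex~\cite[Chapter~6]{GKZ94}. So $\pi^{-1}(U)$ is a Reinhardt domain
with convex logarithmic image, and it has the same fundamental group as
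$\DD^*$. Consider the value at $\pi(q)$ of the solution with initial
vector $q^{-R}y$. Since $U\subset\Omega$, this is holomorphic in
$(q,\beta,y)$ for $q$ in the universal cover of $\pi^{-1}(U)$. Over
$\DD^*$ it equals $\sum q^uc_u(\beta)y$, so it is single valued. Its
Laurent series therefore converges on all of $\pi^{-1}(U)$, locally
uniformly in $(q,\beta,y)$ by Cauchy's estimates.
\end{proof}

\section{Global bases}\label{sec:global}

In this section we prove Theorem~\ref{thm:global}. Let $\cS$ be the
sheaf on $\CC^d$ of solutions that depend holomorphically on $\beta$. It
is the kernel of $Q$ acting on holomorphic vectors, so it is coherent.
Define $\widetilde\cS$ on $\CC^{d+1}$ in the same way for $\rho(A)$.

\begin{proposition}\label{prop:free}
The rank of $\HA$ is at least $\vol(A)$, with equality outside a set of
codimension at least two. The sheaf $\cS$ is locally free if and only if
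the $S_2$-ification of $\CC[\NN A]$ is Cohen--Macaulay.
\end{proposition}

\begin{proof}
Let $S=\CC[\xi]/I_{\rho(A)}$, graded by the columns of $\rho(A)$. Let
$S'$ be its $S_2$-ification and $\overline S$ its normalization. At the
base point of $\widetilde\Omega$, the forms $L_0,\dots,L_d$ are a system
of parameters of $S$. For a finitely generated $\ZZ^{d+1}$-graded
$S$-module $T$, let $M(T)$ be the vector space $T$ with the commuting
operators
\[
s_i\cdot f=L_if+\alpha_if\qquad
\text{for $f$ of degree }(\alpha_0,\dots,\alpha_d).
\]
This is an exact functor to modules over $\CC[s_0,\dots,s_d]$. Filter
$M(T)$ by $\alpha_0$. The associated graded module is $T$, with $s_i$
acting as $L_i$. Hence $M(T)$ is finitely generated and has the same
dimension as $T$. Moreover, $M(\overline S)$ is free of rank $\vol(A)$,
because $\overline S$ is Cohen--Macaulay~\cite{Hoc}. The module
$M(S'/S)$ has dimension less than $d$. The module $M(\overline S/S')$
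has no nonzero submodule of dimension less than $d$, since the
associated graded of one would generate such a submodule of
$\overline S/S'$. Therefore $M(S)$ is torsion free of rank $\vol(A)$,
and $M(S')$ is its reflexive hull.

A power series solution $G$ at the base point is the same as a linear
form $\xi^u\mapsto\del^uG$ on the fiber of $M(S)$ at its parameter. By
Proposition~\ref{prop:initial}, the rank for $\rho(A)$ is the dimension
of that fiber, and $\widetilde\cS$ is the analytic dual of $M(S)$. A
torsion free module is locally free in codimension one, so the first
claim holds for $\rho(A)$. It follows for $A$ by
Theorem~\ref{thm:laplace}. We also see that $\widetilde\cS$ is locally
free exactly where $M(S')$ is.

The fiber of $M(T)$ at a parameter is the fiber, at the base point, of
the zeroth Euler--Koszul homology of $T$ defined in~\cite{MMW}. That
$\widetilde D$-module is a vector bundle near the base point, because
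the $L_i$ are a system of parameters. By~\cite[Theorem~9.1]{MMW}, its
rank exceeds the generic value exactly on the Zariski closure of the set
of degrees of $\bigoplus_{i\le d}H^i_{\mathfrak m}(T)$, where
$\mathfrak m=\langle\xi_0,\dots,\xi_n\rangle$. Call this set
$\mathscr E$ when $T=S'$. It is the locus where $\widetilde\cS$ is not
locally free.

On the region $\re\kappa>c(1+\|\beta\|)$, Theorem~\ref{thm:laplace}
identifies $\widetilde\cS$ with the pullback of $\cS$ under the flat
projection $(-\kappa,\beta)\mapsto\beta$. So $\cS$ fails to be locally
free at $\beta$ if and only if $\mathscr E$ contains the line
$\CC\times\{\beta\}$.

By local duality, up to a sign and a translation, $\mathscr E$ is the
closure of the set of degrees of
\[
T'=\bigoplus_{j>n-d}\Ext^j_{\CC[\xi]}(S',\CC[\xi]).
\]
The module $T'$ has a finite filtration whose factors are shifted
semigroup rings of faces of $\rho(A)$. Thus $\mathscr E$ is a union of
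translates of the spans of these faces. It contains a line parallel to
$\deg\xi_0=(1,0,\dots,0)$ if and only if one of the faces contains that
column, that is, if and only if $T'[\xi_0^{-1}]\ne0$. The support of
$T'$ is the locus where $S'$ is not Cohen--Macaulay. Hence $\cS$ is
locally free if and only if $S'[\xi_0^{-1}]$ is Cohen--Macaulay. This
ring is the $S_2$-ification of
$S[\xi_0^{-1}]=\CC[\NN A][\xi_0^{\pm1}]$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Clearly (2) implies (1). Assume (1). The complement of $\sR_{\vol(A)}$
has codimension at least two, so the initial vectors of the basis extend
to global sections of $\cS$ by Hartogs' theorem. Any local section of
$\cS$ is a unique holomorphic combination of them on $\sR_{\vol(A)}$,
and the coefficients extend for the same reason. So $\cS$ is free, and
Proposition~\ref{prop:free} gives (3).

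Assume (3), so that $\cS$ is locally free. Since the $\Pi_\lambda$ are
entire, $\cS=\bigoplus_\lambda\Pi_\lambda\cS$ on all of $\CC^d$. Each
summand is locally free, and hence free, because holomorphic vector
bundles on $\CC^d$ are trivial~\cite{Gra}. On $\sR_{\vol(A)}$ the matrix
$Q$ has constant rank, so there the fiber of $\cS$ is $V(\beta)$. Bases
of the summands therefore give (2).
\end{proof}

\begin{example}\label{ex:noBasis}
Let
\[
A=\begin{bmatrix}1&1&1&1&1&1\\0&2&3&0&2&3\\0&0&0&1&1&1\end{bmatrix}.
\]
The lattice points of $\RR_{\ge0}A$ outside $\NN A$ are the points
$(k,1,j)$ with $k\ge1$ and $0\le j\le k$. So the quotient of the
normalization by $\CC[\NN A]$ is isomorphic to the homogeneous maximal
ideal of a polynomial ring in two variables. This module has pure
dimension two, so $\CC[\NN A]$ is its own $S_2$-ification. It has depth
one, so $\CC[\NN A]$ has depth two and is not Cohen--Macaulay. Thus
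holomorphic bases exist near every parameter that is not rank-jumping,
but no single basis serves for all such parameters.
\end{example}

\begin{thebibliography}{BFM18}

\bibitem[BJL]{BJL} W.~Balser, W.~B. Jurkat and D.~A. Lutz, \emph{On the
reduction of connection problems for differential equations with an
irregular singular point to ones with only regular singularities, I},
SIAM J. Math. Anal. \textbf{12} (1981), 691--721.

\bibitem[Ber]{Ber} C.~Berkesch, \emph{The rank of a hypergeometric
system}, Compos. Math. \textbf{147} (2011), 284--318.

\bibitem[BFM16]{BFM16} C.~Berkesch Zamaere, J.~Forsg{\aa}rd and L.~F.
Matusevich, \emph{Hypergeometric functions for projective toric curves},
Adv. Math. \textbf{300} (2016), 835--867.

\bibitem[BFM18]{BFM18} C.~Berkesch Zamaere, J.~Forsg{\aa}rd and L.~F.
Matusevich, \emph{On the parametric behavior of $A$-hypergeometric
series}, Trans. Amer. Math. Soc. \textbf{370} (2018), 4089--4109.

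\bibitem[CMS]{CMS} M.~Canalis-Durand, J.~Mozo-Fern\'andez and
R.~Sch\"afke, \emph{Monomial summability and doubly singular
differential equations}, J. Differential Equations \textbf{233} (2007),
485--511.

\bibitem[CFG]{CFG} F.-J. Castro-Jim\'enez, M.-C.
Fern\'andez-Fern\'andez and M.~Granger, \emph{Gevrey expansions of
hypergeometric integrals II}, arXiv:1904.07584.

\bibitem[CFKT]{CFKT} F.-J. Castro-Jim\'enez, M.-C.
Fern\'andez-Fern\'andez, T.~Koike and N.~Takayama, \emph{Irregular
modified $A$-hypergeometric systems}, arXiv:1207.1533.

\bibitem[Del]{Del} P.~Deligne, \emph{\'Equations diff\'erentielles \`a
points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer,
1970.

\bibitem[DMM]{DMM} A.~Dickenstein, F.~N. Mart\'inez and L.~F.
Matusevich, \emph{Nilsson solutions for irregular $A$-hypergeometric
systems}, Rev. Mat. Iberoam. \textbf{28} (2012), 723--758.

\bibitem[DM]{DM} L.~van den Dries and C.~Miller, \emph{Geometric
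categories and o-minimal structures}, Duke Math. J. \textbf{84} (1996),
497--540.

\bibitem[ET]{ET} A.~Esterov and K.~Takeuchi, \emph{Confluent
$A$-hypergeometric functions and rapid decay homology cycles},
arXiv:1107.0402.

\bibitem[GKZ89]{GKZ89} I.~M. Gelfand, M.~M. Kapranov and A.~V.
Zelevinsky, \emph{Hypergeometric functions and toral manifolds}, Funct.
Anal. Appl. \textbf{23} (1989), 94--106.

\bibitem[GKZ94]{GKZ94} I.~M. Gelfand, M.~M. Kapranov and A.~V.
Zelevinsky, \emph{Discriminants, resultants, and multidimensional
determinants}, Birkh\"auser, 1994.

\bibitem[Gra]{Gra} H.~Grauert, \emph{Analytische Faserungen \"uber
holomorph-vollst\"andigen R\"aumen}, Math. Ann. \textbf{135} (1958),
263--273.

\bibitem[GR]{GR} R.~C. Gunning and H.~Rossi, \emph{Analytic functions of
several complex variables}, Prentice-Hall, 1965.

\bibitem[Hoc]{Hoc} M.~Hochster, \emph{Rings of invariants of tori,
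Cohen--Macaulay rings generated by monomials, and polytopes}, Ann. of
Math. \textbf{96} (1972), 318--337.

\bibitem[Hot]{Hot} R.~Hotta, \emph{Equivariant $D$-modules},
arXiv:math/9805021.

\bibitem[IT]{IT} Y.~Ito and K.~Takeuchi, \emph{On irregularities of
Fourier transforms of regular holonomic $D$-modules}, arXiv:1801.07444.

\bibitem[MMW]{MMW} L.~F. Matusevich, E.~Miller and U.~Walther,
\emph{Homological methods for hypergeometric families}, J. Amer. Math.
Soc. \textbf{18} (2005), 919--941.

\bibitem[OT]{OT} K.~Ohara and N.~Takayama, \emph{Holonomic rank of
$A$-hypergeometric differential-difference equations}, arXiv:0706.2706.

\bibitem[OS]{OS} G.~Okuyama and M.~Saito, \emph{Logarithmic
$A$-hypergeometric series III}, arXiv:2504.02501.

\bibitem[PST]{PST} M.~Passare, T.~Sadykov and A.~Tsikh,
\emph{Singularities of hypergeometric functions in several variables},
Compos. Math. \textbf{141} (2005), 787--810.

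\bibitem[SST]{SST} M.~Saito, B.~Sturmfels and N.~Takayama,
\emph{Gr\"obner deformations of hypergeometric differential equations},
Springer, 2000.

\bibitem[Sch]{Sch} R.~Sch\"afke, \emph{Formal fundamental solutions of
irregular singular differential equations depending upon parameters}, J.
Dynam. Control Systems \textbf{7} (2001), 501--533.

\bibitem[Tan]{Tan} S.~Tan, \emph{Characteristic cycles and Gevrey
irregularity in hypergeometric families}, arXiv:2610.12330.

\end{thebibliography}
\end{document}
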